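\documentclass[12pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\M}{\mathcal{M}_{\mathrm{loc},\unif}(\R)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lip}[2]{\lVert#1\rVert_{\mathrm{Lip}\,#2}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\let\eps\varepsilon
\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the weak Gordon criterion for one-dimensional Schr\"odinger operators}
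\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Seifert and Vogt
  on absence of eigenvalues for Schr\"odinger operators whose potential is a
  complex measure satisfying a weak Gordon condition. The sharp eigenvalue
  bound is retained. The proof rests on a cancellation between two Wronskians
  and uses neither periodic approximations nor transfer matrices.

  MSC2010: 34L15, 34L40, 81Q10, 81Q12

  Key words: Schr\"odinger operators, measure potential, Gordon's theorem, Wronskian
\end{abstract}

\section{Introduction}

This note concerns the eigenvalue problem for the operator
\[
  H_\mu = -\Delta + \mu
\]
in $L_2(\R)$, with a complex measure $\mu$ as potential. Suppose that, along a
sequence of lengths $p\to\infty$, the distance between $\mu$ and its translate
$\mu(\cdot+p)$ on $[-p,p]$ is $o(e^{-Cp})$, measured in a Wasserstein type
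seminorm. Seifert and Vogt \cite[Theorem~5.4]{SV} proved that every eigenvalue
$z$ of $H_\mu$ then satisfies $\abs{z} \ge C^2-\norm{\mu}_\unif$. Our aim is a
simpler proof of this theorem.

Criteria of this kind go back to Gordon \cite{Gordon}, who considered bounded
potentials. They were carried over to locally integrable potentials in
\cite{DS}, to distributions in \cite{HM} and to measures in \cite{S11}.
The proof in \cite{SV} follows Gordon's scheme. It constructs periodic measures
close to $\mu$, compares solutions by a variation of constants formula for
transfer matrices, and applies the three-block estimate that comes from the
Cayley--Hamilton theorem. The growth rate of solutions needed for the sharp
bound is obtained by mollifying the potential and applying the comparison
estimate a second time. The later extensions to Sturm--Liouville operators
\cite{S14,S16} rest on the same comparison of solutions.

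Our proof differs in two respects. First, we work with the given equation only.
If $\mu$ is $p$-periodic, then each solution $u$ satisfies
\begin{equation}\label{eq:three}
  u(t+p) + u(t-p) = \tau u(t),
\end{equation}
where $\tau$ is the trace of the monodromy matrix; this relation is the source
of the three-block estimate (see \cite{Damanik}). We prove an approximate form
of~\eqref{eq:three} directly. The Wronskian of $u$ and $u(\cdot+p)$ is close to
some constant $c$, and by antisymmetry the Wronskian of $u$ and $u(\cdot-p)$ is
close to $-c$. In the sum the unknown constant cancels, and this forces
$u(\cdot+p)+u(\cdot-p)$ to be nearly proportional to $u$ on $[0,p]$.
Second, we obtain the growth rate from the classical Riccati substitution,
which applies to measures without any smoothing. It involves only the mean of
$\abs{\mu}$, so the improved bound of \cite[Corollary~5.6]{SV} follows at the
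same time.

Wronskians have been used to exclude eigenvalues before. Jitomirskaya and Simon
\cite{JS} paired an eigenfunction with its reflection. The work closest to ours
is that of Liu \cite{Liu}, who paired it with its translate and thereby reproved
the sharp discrete Gordon lemma of \cite{AYZ}. Liu assumes that the potential is
close to its translate on all of $\Z$. The Wronskian is then small because it
vanishes at infinity, and the proof ends with a comparison of transfer matrices.
Here the hypothesis holds only on $[-p,p]$, so the Wronskian cannot be followed
to infinity. The cancellation described above takes the place of that step, and
no transfer matrices have to be compared.

\medskip

We use the setting of \cite{SV}. Let $\M$ consist of the complex set functions
$\mu$ on the bounded Borel subsets of $\R$ that restrict to a complex Radon
measure on each compact set and whose total variation $\abs{\mu}$ satisfies
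\[
  \norm{\mu}_\unif := \sup_{a\in\R} \abs{\mu}((a,a+1]) < \infty.
\]
For such $\mu$, with derivatives taken in the sense of distributions,
\[
  D(H_\mu) := \{u\in L_2(\R)\cap C(\R);\; -u''+u\mu\in L_2(\R)\}, \qquad
  H_\mu u := -u''+u\mu.
\]

\textit{Notation.}
Lebesgue measure is denoted by $\lambda$. An integral $\int_s^t$ means
$\int_{(s,t]}$ if $s\le t$, and $-\int_{(t,s]}$ otherwise. For a Lipschitz
function $g$ on an interval $I$ we put
\[
  \lip{g}{I} := \norm{g}_{L_\infty(I)} + \norm{g'}_{L_\infty(I)};
\]
this norm is submultiplicative. If $F$ is right continuous and locally of
bounded variation, then $dF$ is its Stieltjes measure, and for locally
Lipschitz $g$ we have the product rule $d(gF) = g\,dF + g'F\lambda$.

Section~2 contains the one property of the weak seminorms that we need.
Section~3 gives bounds for a single solution, and Section~4 the approximate form
of~\eqref{eq:three}. The theorem is stated and deduced in Section~5.
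No result from the papers cited above is used in the proofs.

\section{Seminorms and primitives of measures}

The following seminorms were introduced in \cite{SV}.

\begin{definition}
For $\nu\in\M$ and an interval $I$, let $\norm{\nu}_I$ be the supremum of
$\abs{\int h\,d\nu}$ over all Lipschitz functions $h\colon\R\to\C$ with
$\spt h\subseteq I$, $\diam\spt h\le2$ and $\norm{h'}_\infty\le1$.
\end{definition}

(Admitting only real $h$ changes $\norm{\nu}_I$ by a factor of at most $2$,
which has no effect on Section~5.)
If $\norm{\nu}_I$ is small, then primitives of $\nu$ are nearly constant in
$L_1(I)$. We need a weighted version of this duality; for $g=1$ and $\ell=2$
compare \cite[Proposition~2.7]{SV}.

\begin{lemma}\label{lem:primitive}
Let $\nu\in\M$, let $I=[a,b]$ have length $\ell>0$, and suppose that
$dF=g\nu$ on $I$ with a Lipschitz function $g$. Then the mean value $c$ of $F$
over $I$ satisfies
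\[
  \int_I \abs{F-c}\,dt \le (\ell+3)^2\, \lip{g}{I}\, \norm{\nu}_I.
\]
\end{lemma}

\begin{proof}
Choose a measurable function $\eta$ on $I$ with $\abs{\eta}=1$ and
$\eta\cdot(F-c)=\abs{F-c}$. Let $\eta_0$ be its mean value, and put
$\chi(t):=\int_a^t(\eta-\eta_0)\,ds$. Then $\chi(a)=\chi(b)=0$ and
$\abs{\chi'}\le2$, so $\lip{\chi}{I}\le\ell+2$. Since $F-c$ has mean zero,
integration by parts gives
\[
  \int_I \abs{F-c}\,dt = \int_I \chi'\cdot(F-c)\,dt = -\int_I \chi g\,d\nu.
\]
Extend $h:=\chi g$ by zero to a Lipschitz function on $\R$, and write
$h=\sum_{k\in\Z}\theta_k h$ with $\theta_k(t):=\max\{1-\abs{t-k},0\}$.
At most $\ell+3$ terms are nonzero. Each of them is supported in
$I\cap[k-1,k+1]$ and has derivative bounded by
$\lip{h}{I}\le(\ell+2)\lip{g}{I}$. The definition of $\norm{\nu}_I$ now gives
the estimate.
\end{proof}

\section{Estimates on a single solution}

Throughout this section let $\mu\in\M$.

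\begin{definition}
A \emph{solution} of $H_\mu u=zu$ is a function $u\in C(\R)$ with
$u''=u\cdot(\mu-z\lambda)$ as distributions.
\end{definition}

Since $z$ can be absorbed into the measure, we take $z=0$ until Section~5.

\begin{remark}\label{rem:ivp}
Put $Vu(t):=\int_0^t\int_0^r u\,d\mu\,dr$. A continuous function $u$ solves
$H_\mu u=0$ if and only if $u(t)=a+bt+Vu(t)$ for some $a,b\in\C$. Hence solutions
are locally Lipschitz. We always write $u'$ for the right derivative, so that
$u(0)=a$, $u'(0)=b$ and
\[
  u'(t)-u'(s) = \int_s^t u\,d\mu \qquad (s,t\in\R).
\]
On $C[-T,T]$, induction gives
$\abs{V^nu(t)}\le\norm{u}_\infty(N\abs{t})^n/n!$ with $N:=\abs{\mu}([-T,T])$,
so $1-V$ is invertible. Thus each pair $(a,b)$ belongs to exactly one solution.
\end{remark}

The next lemma is a variant of \cite[Lemma~3.4]{SV}.

\begin{lemma}\label{lem:local}
Let $u$ solve $H_\mu u=0$, and put $M:=\norm{\mu}_\unif+2$.
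On every interval $I=[a,a+1]$ we have
\[
  \sup_I\abs{u'} \le M\sup_I\abs{u}, \qquad
  \sup_I\abs{u} \le 4M\int_I\abs{u}\,dt.
\]
In particular, if $u\in L_q(\R)$ with $1\le q<\infty$, then $u\in C_0(\R)$.
\end{lemma}

\begin{proof}
Let $S:=\sup_I\abs{u}$. For $t\in I$,
\[
  \abs{u'(t)} = \Bigl|u(a+1)-u(a) + \int_I \bigl(u'(t)-u'(s)\bigr)\,ds\Bigr|
  \le 2S+\norm{\mu}_\unif S = MS.
\]
Consequently $\abs{u}\ge S/2$ on a subinterval of length $1/(2M)$ next to a
maximum point of $\abs{u}$, which gives the second inequality. The last
assertion follows from $\int_I\abs{u}\,dt\le\norm{u}_{L_q(I)}$.
\end{proof}

We bound the growth of solutions in terms of the upper mean
\[
  \gamma(\mu) := \limsup_{t\to\infty} \tfrac1t\,\abs{\mu}((0,t]).
\]
The square root in the exponent is as in \cite[Proposition~4.5]{SV}.

\begin{lemma}\label{lem:growth}
Let $u$ solve $H_\mu u=0$, and let $\omega>\gamma(\mu)^{1/2}$.
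Then there is $K>0$ such that $\lip{u}{[0,p]}\le Ke^{\omega p}$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Fix $A>\max\{\abs{u(0)},\abs{u'(0)}\}$, and for $t\ge0$ put
\[
  g(t) := A+\int_0^t\abs{u}\,d\abs{\mu}, \qquad w(t) := A+\int_0^t g\,ds.
\]
Then $\abs{u'}\le g$ and hence $\abs{u}\le w$. The logarithmic derivative
$\rho:=g/w$ of $w$ is positive, $\rho(0)=1$, and by the product rule
\[
  d\rho + \rho^2\lambda = \frac{\abs{u}}{w}\,\abs{\mu} \le \abs{\mu}.
\]
Integrating over $(0,t]$ we find $\int_0^t\rho^2\,ds\le1+\abs{\mu}((0,t])$.
By the Cauchy--Schwarz inequality,
\[
  \abs{u(t)} \le w(t) = A\exp\int_0^t\rho\,ds
  \le A\exp\sqrt{t\bigl(1+\abs{\mu}((0,t])\bigr)}.
\]
The right hand side is $O(e^{\omega t})$, and Lemma~\ref{lem:local} gives the
corresponding bound for $u'$.
\end{proof}

\section{Estimates on the Wronskian of two solutions}

We write $W(f,g):=fg'-f'g$. Let $\mu_1,\mu_2\in\M$, and let $u_j$ solve
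$H_{\mu_j}u_j=0$ for $j=1,2$. The product rule gives
\[
  dW(u_1,u_2) = u_1u_2\cdot(\mu_2-\mu_1).
\]
In particular, $W(u_1,u_2)$ is constant if $\mu_1=\mu_2$. In general,
Lemma~\ref{lem:primitive} shows that for each compact interval $I$ of length
$\ell>0$ there is $c\in\C$ with
\begin{equation}\label{eq:wronski}
  \int_I \abs{W(u_1,u_2)-c}\,dt
  \le (\ell+3)^2\, \lip{u_1}{I}\,\lip{u_2}{I}\, \norm{\mu_1-\mu_2}_I.
\end{equation}

The following approximate form of~\eqref{eq:three} is the main step.
Note that a bounded solution $u$ has $\lip{u}{\R}<\infty$ by
Lemma~\ref{lem:local}.

\begin{proposition}\label{prop:three}
Let $\mu\in\M$, and let $u,v$ be solutions of $H_\mu u=0$ such that $u$ is
bounded and $W(u,v)=1$. For every $p\ge1$ there is $\tau\in\C$ with
\[
  \int_0^p \abs{u(t+p)+u(t-p)-\tau u(t)}\,dt
  \le 57p^2\, \lip{u}{\R}^2\, \lip{v}{[0,p]}\, \norm{\mu-\mu(\cdot+p)}_{[-p,p]}.
\]
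\end{proposition}

\begin{proof}
Abbreviate $B:=\lip{u}{\R}$, $G:=\lip{v}{[0,p]}$ and
$\eps:=\norm{\mu-\mu(\cdot+p)}_{[-p,p]}$. The translates $u_\pm:=u(\cdot\pm p)$
are solutions for the potentials $\mu(\cdot\pm p)$. Put $f:=u_++u_-$.
Expanding the Wronskians and using $W(u,v)=1$, we see that
\begin{equation}\label{eq:cramer}
  f = W(f,v)\,u + W(u,f)\,v.
\end{equation}
We show that on $[0,p]$ the first coefficient is nearly constant and the second
is nearly zero.

(i) We have $\norm{\mu-\mu(\cdot+p)}_{[0,p]}\le\eps$ and, by translation,
\[
  \norm{\mu-\mu(\cdot-p)}_{[0,p]} = \norm{\mu(\cdot+p)-\mu}_{[-p,0]} \le \eps.
\]
Apply~\eqref{eq:wronski} on $[0,p]$ to the pairs $(u_+,v)$ and $(u_-,v)$, and let
$\tau$ be the sum of the two resulting constants. As $p+3\le4p$, we get
\[
  \int_0^p \abs{W(f,v)-\tau}\,dt \le 32p^2BG\eps.
\]

(ii) Let $F:=W(u,u_+)$. Then $F(t-p)=W(u_-,u)(t)=-W(u,u_-)(t)$, and therefore
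\[
  W(u,f)(t) = F(t)-F(t-p).
\]
Apply~\eqref{eq:wronski} on $[-p,p]$ to the pair $(u,u_+)$. The constant $c$
cancels in the difference, and $2p+3\le5p$, so
\[
  \int_0^p \abs{W(u,f)}\,dt \le \int_{-p}^p \abs{F-c}\,dt \le 25p^2B^2\eps.
\]

By~\eqref{eq:cramer} we have
$\abs{f-\tau u}\le B\abs{W(f,v)-\tau}+G\abs{W(u,f)}$ almost everywhere on
$[0,p]$, and (i) and (ii) give the assertion.
\end{proof}

\section{Gordon's Theorem}

We recall the hypothesis of \cite{SV} and prove the theorem.

\begin{definition}
A measure $\mu\in\M$ is a \emph{weak Gordon measure} with weight $C>0$ if
\[
  e^{Cp_m}\norm{\mu-\mu(\cdot+p_m)}_{[-p_m,p_m]} \to 0 \qquad (m\to\infty)
\]
for some sequence of positive numbers $p_m\to\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mu\in\M$ be a weak Gordon measure with weight $C>0$, and let $z\in\C$
satisfy $\gamma(\mu-z\lambda)<C^2$. Then $H_\mu u=zu$ has no nonzero solution in
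$C_0(\R)$. In particular, no $z\in\C$ with $\abs{z}<C^2-\norm{\mu}_\unif$ is an
eigenvalue of $H_\mu$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, because
$\gamma(\mu-z\lambda)\le\norm{\mu}_\unif+\abs{z}$ and eigenfunctions lie in
$C_0(\R)$ by Lemma~\ref{lem:local}. For the first we may take $z=0$, since
subtracting $z\lambda$ from $\mu$ does not change $\mu-\mu(\cdot+p)$.
We may also assume that $p_m\ge1$ for all $m$.

Suppose that $u\in C_0(\R)$ is a nonzero solution. By Remark~\ref{rem:ivp} we
have $(u(0),u'(0))\ne(0,0)$, and there is a solution $v$ with $W(u,v)(0)=1$.
Then $W(u,v)=1$ everywhere, so $u$ does not vanish identically on any interval
of positive length. Choose $\omega$ with $\gamma(\mu)^{1/2}<\omega<C$.
By Proposition~\ref{prop:three} and Lemma~\ref{lem:growth} (applied to $v$),
there are $\tau_m\in\C$ such that
\[
  R_m := \int_0^{p_m} \abs{u(t+p_m)+u(t-p_m)-\tau_m u(t)}\,dt
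  = O\bigl(p_m^2\,e^{(\omega-C)p_m}\bigr) \to 0.
\]
Moreover, $\delta_m:=\sup\{\abs{u(t)};\;\abs{t}\ge p_m-1\}\to0$.
Restricting the integral $R_m$ to $[0,1]$ gives
\[
  \abs{\tau_m}\int_0^1\abs{u}\,dt \le R_m+2\delta_m,
\]
so $\tau_m\to0$. Restricting it to $[p_m-1,p_m]$ then gives
\[
  \int_{-1}^0\abs{u}\,dt \le R_m+(1+\abs{\tau_m})\,\delta_m \to 0.
\]
Thus $u=0$ on $[-1,0]$, a contradiction.
\end{proof}

The theorem also contains the refinements in \cite[Corollaries~5.5 and~5.6]{SV}.
For $r>0$ put $\norm{\mu}_{\unif,r}:=\frac1r\sup_{a\in\R}\abs{\mu}((a,a+r])$.

\begin{corollary}\label{cor:mean}
Let $\mu\in\M$ be a weak Gordon measure, and let $C_\mu\in(0,\infty]$ be the
supremum of its weights. Then $H_\mu$ has no eigenvalue $z$ with
\[
  \abs{z} < E_\mu := C_\mu^2-\inf_{r>0}\norm{\mu}_{\unif,r}.
\]
In particular, $H_\mu$ has no eigenvalues at all if $C_\mu=\infty$.
\end{corollary}

\begin{proof}
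For $r,t>0$ we have $\abs{\mu}((0,t])\le(t+r)\norm{\mu}_{\unif,r}$, and hence
$\gamma(\mu-z\lambda)\le\inf_{r>0}\norm{\mu}_{\unif,r}+\abs{z}$.
If $\abs{z}<E_\mu$, this is less than $C^2$ for some weight $C$ of $\mu$,
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
(a) The bound $E_\mu$ is optimal: in the example of \cite[Section~6]{SV},
$-E_\mu$ is an eigenvalue.

(b) By Lemma~\ref{lem:local}, both results remain true for $H_\mu$ in $L_q(\R)$,
$1\le q<\infty$, as in \cite[Remark~5.7(c)]{SV}.

(c) The hypothesis on $z$ in Theorem~\ref{thm:main} served only to bound $v$ on
$[0,\infty)$. The same proof therefore excludes every $z$ for which all
solutions of $H_\mu u=zu$ are $O(e^{\omega t})$ as $t\to+\infty$, with some
$\omega\in(0,C)$. This corresponds to the threshold in \cite{AYZ,Liu}.
\end{remark}

\end{document}
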